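\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kc}{k^\circ}
\newcommand{\kcc}{k^{\circ\circ}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
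\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\et}{_{\mathrm{\acute{e}t}}}
\newcommand{\ol}{\overline}
\newcommand{\dotimes}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A non-archimedean Fujiki--Lieberman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use formal models of the non-archimedean Hilbert space to determine the structure of the automorphism group of a proper $k$-analytic space $X$ with projective reduction.
Its reduced identity component is an extension of an abeloid variety by a linear algebraic group, and its group of components acts with finite kernel on a lattice of finite rank.
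The space $X$ may be singular and the characteristic is arbitrary.
We deduce the Tits alternative and, in characteristic zero, the Jordan property and a uniruledness theorem for vector fields with zeros.
The main tools are a Chevalley theorem for meromorphic $k$-analytic groups and a finiteness theorem for line bundles on the special fibers of all formal models of $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value.
We make no assumption on the characteristic of $k$ or of its residue field.
Given a proper $k$-analytic space $X$, we study its automorphism group $\Aut(X)$.
The Hilbert functor is representable by work of Conrad and Gabber \cite{CG}, and its derived enhancement is representable by work of Ant\'onio and Porta \cite{AP}.
Passing to graphs, one sees that $\Aut(X)$ is a $k$-analytic group.
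This says little about its structure: connected $k$-analytic groups include closed and open discs, and generic fibers of formal groups, which are far from algebraic.

In complex geometry, one of the main applications of the Douady and Barlet spaces is the theorem of Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}.
For a compact K\"ahler manifold, it asserts that the identity component of the automorphism group is an extension of a complex torus by a linear algebraic group, and that it has finite index in the stabilizer of a K\"ahler class.
Li \cite{Li} proposed the following non-archimedean substitute for the K\"ahler condition: $X$ has \emph{projective reduction} if it admits a formal model whose special fiber is projective.
For instance, this holds for the generic fiber of any formal deformation of a projective variety, whether or not it is algebraizable.
The Picard varieties of such spaces were studied in \cite{Li,HL}, and the connected smooth proper groups, called \emph{abeloid varieties}, in \cite{Lut}.
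To our knowledge, no general structure theorem for their automorphism groups was available.
Our first result is the following:

\begin{thm-intro}[Theorem \ref{thm:main_connected}] \label{intro:connected}
	Let $X$ be a $k$-analytic space with projective reduction, and let $\Aut^0(X)$ be the reduced identity component of $\Aut(X)$.
	There is a canonical exact sequence
	\[ 1 \longrightarrow L \longrightarrow \Aut^0(X) \longrightarrow A \longrightarrow 1 , \]
	where $L$ is a connected linear algebraic group and $A$ is an abeloid variety.
	The orbits of $\Aut^0(X)$ and of $L$ are Zariski locally closed in $X$.
	If $X$ is reduced and irreducible, then $L$ is generated by the identity components of the stabilizers of the points of $X$.
\end{thm-intro}

The second half of the Fujiki--Lieberman theorem meets a difficulty which is specific to the non-archimedean setting.
The polarization lives on the special fiber of a single formal model.
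In general it does not lift to $X$, and the model is not preserved by automorphisms.
We therefore consider the line bundles on the special fibers of all formal models at once, and we identify those that cannot be distinguished by Euler characteristics.
This produces an abelian group $\Lambda(X)$, on which $\Aut(X)$ acts.

\begin{thm-intro}[Theorems \ref{thm:lattice} and \ref{thm:main_components}] \label{intro:components}
	Let $X$ be a $k$-analytic space with projective reduction.
	Then $\Lambda(X)$ is free of finite rank, and its automorphism group receives a homomorphism with finite kernel
	\[ \Aut(X) / \Aut^0(X) \longrightarrow \GL(\Lambda(X)) . \]
	More precisely, $\Aut^0(X)$ has finite index in the stabilizer of any ample class.
	If $\ell$ is a prime different from the residue characteristic, the automorphisms acting trivially on $\rH^2\et(X, \bQ_\ell)$ lie in finitely many components of $\Aut(X)$.
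\end{thm-intro}

Together, these theorems have the following consequences:

\begin{thm-intro}[Corollaries \ref{cor:uniruled}, \ref{cor:tits} and \ref{cor:jordan}] \label{intro:applications}
	Let $X$ be a $k$-analytic space with projective reduction.
	\begin{enumerate}
		\item Assume that $X$ is reduced, irreducible and not uniruled. Then $\Aut^0(X)$ is an abeloid variety. If moreover $k$ has characteristic zero, a non-zero vector field on $X$ vanishes nowhere.
		\item A finitely generated group of automorphisms of $X$ is virtually solvable or contains a free group of rank two. In characteristic zero this holds for every group of automorphisms.
		\item In characteristic zero, every finite group of automorphisms of $X$ has a normal abelian subgroup whose index is bounded in terms of $X$ alone.
	\end{enumerate}
\end{thm-intro}

For compact K\"ahler manifolds, (1) goes back to \cite{Fujiki,Lieberman}, (2) is proved in \cite{CWZ,Dinh}, and (3) is proved in \cite{Kim}, following the projective case \cite{MZ}.

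The usual K\"ahler arguments rely on harmonic theory, which is not available here; even Hodge symmetry can fail for spaces with projective reduction \cite{Petrov}.
We obtain Theorem \ref{intro:connected} from a general statement about \emph{meromorphic groups}, that is, groups with a suitable equivariant compactification (Definition \ref{def:meromorphic_group}).

\begin{thm-intro}[Theorem \ref{thm:chevalley}] \label{intro:chevalley}
	Every connected meromorphic group over $k$ is an extension of an abeloid variety by a connected linear algebraic group.
\end{thm-intro}

Complex meromorphic groups were introduced by Fujiki, and the complex analogue of Theorem \ref{intro:chevalley} was completed by Pillay and Scanlon \cite{PS} using model theory.
From the classical theory of algebraic groups we borrow the idea of producing linear subgroups from fixed points, as in Rosenlicht's proof of Chevalley's theorem (see \cite{BSU}).
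Hilbert spaces then intervene three times: to compactify $\Aut^0(X)$, to algebraize the group generated by the linear subgroups, and to construct the quotient.
What makes this possible is that the components of the Hilbert space of a space with projective reduction have projective reduction in turn (Theorem \ref{thm:hilbert}).
This last fact follows directly from Raynaud's flattening theorem and we make no claim of novelty for it; we include a proof, so that the paper does not depend on \cite{CG}.

Some hypothesis on $X$ is necessary: Theorem \ref{intro:applications}(1) fails for Hopf surfaces (Remark \ref{rem:hopf}).
We do not know whether the exact sequence of Theorem \ref{intro:connected} exists for every proper $k$-analytic space.

\medskip
\paragraph{\textbf{Notation and conventions}}

We write $\kc$ for the valuation ring of $k$, $\kcc$ for its maximal ideal and $\tk$ for its residue field, and we fix a non-zero $\varpi \in \kcc$.
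A $k$-analytic space is a separated rigid analytic space over $k$, and a point is a $k$-point.
Formal schemes are quasi-compact unless otherwise stated, and $\fX_s \coloneqq \fX \otimes_{\kc} \tk$ denotes the special fiber of $\fX$.
A variety is a reduced quasi-projective $k$-scheme, algebraic groups are smooth, and we use the same letter for a scheme and for its analytification.
Group-theoretic statements about an analytic group, such as those on indices or generation, refer to its group of points.
A sequence $1 \to L \to G \to A \to 1$ is exact if $G \to A$ is smooth and surjective with kernel $L$.

\section{Preliminaries on formal models and constructible sets}

\subsection{Formal models}

A formal model of a quasi-compact $k$-analytic space $X$ is an admissible formal $\kc$-scheme with generic fiber $X$.
We use the following results.

\begin{thm} \label{thm:formal_recollections}
	\leavevmode
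	\begin{enumerate}
		\item \textup{(Raynaud \cite{BL1}; Temkin \cite{Temkin}.)} Quasi-compact spaces and their morphisms admit formal models, and the admissible blow-ups of a given model are cofinal among all models. A space is proper if and only if the special fiber of one, equivalently of every, model is proper.
		\item \textup{(\cite[Theorem 4.1]{BL2}.)} Let $\fZ \to \fT$ be a morphism of admissible formal schemes with flat generic fiber. Then its strict transform along a suitable admissible blow-up of $\fT$ is flat.
		\item \textup{(\cite{Ullrich,FK}.)} Higher direct images along proper morphisms of admissible formal schemes preserve coherent sheaves.
		\item \textup{(\cite[Chapter II]{FK}.)} The adic space of a quasi-compact space $X$, equipped with the sheaf $\cO_X^+$, is the limit of the ringed spaces $(\fX, \cO_\fX)$ over all formal models $\fX$ of $X$.
	\end{enumerate}
\end{thm}

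\begin{defin}
	A $k$-analytic space has \emph{projective reduction} if it has a formal model $\fX$ such that $\fX_s$ is projective over $\tk$.
\end{defin}

Such a space is proper.
Since admissible blow-ups are projective, its models with projective special fiber are cofinal.
A closed subspace $Z \subset X$ is the generic fiber of a unique admissible closed formal subscheme of $\fX$, its \emph{flat closure}.
Hence the class of spaces with projective reduction is stable under closed subspaces. It is also stable under products, and it contains the projective $k$-schemes.

\subsection{Constructible sets}

The Zariski topology of a proper $k$-analytic space is noetherian; we refer to \cite{Conrad_irr} for irreducible components.
A set of points is \emph{constructible} if it is a finite union of Zariski locally closed subsets.
Its dimension is that of its Zariski closure.

\begin{thm}[{\cite{Kiehl}, \cite[Chapter 10]{Ducros}}] \label{thm:constructible_recollections}
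	Let $f \colon Y \to S$ be a morphism of proper $k$-analytic spaces.
	\begin{enumerate}
		\item The map $f$ takes Zariski closed sets to Zariski closed sets, and constructible sets to constructible sets.
		\item If the fibers of $f$ over a Zariski open subset $S' \subset S$ are finite, then $f$ is finite over $S'$.
		\item If $S$ is reduced, then $f$ is flat over a dense Zariski open subset of $S$.
	\end{enumerate}
\end{thm}

In particular, a condition obtained from constructible conditions by boolean operations and by quantifying over the points of a proper space is again constructible.

\begin{lem} \label{lem:containment}
	Let $S$ and $Y$ be proper, and let $W, W' \subset S \times Y$ be closed subspaces.
	The set of $s \in S$ such that $W_s \subset W'_s$, as closed subspaces of $Y$, is constructible.
\end{lem}

\begin{proof}
	By noetherian induction, it is enough to treat a dense Zariski open subset of $S$, with $S$ reduced and irreducible.
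	Choose one, $S'$, over which $W \cap W'$ is flat, and let $\cJ$ be the ideal of $W \cap W'$ in $W$.
	For $s \in S'$, the restriction of $\cJ$ to $W_s$ is the ideal of $W_s \cap W'_s$.
	Inside $S'$, our set is therefore the complement of the image of the support of $\cJ$.
\end{proof}

\begin{defin}
	A \emph{compactified space} is a dense Zariski open subspace $U$ of a given reduced space $\ol U$ with projective reduction.
	A morphism $U \to V$ between compactified spaces is \emph{meromorphic} if its graph is constructible in $\ol U \times \ol V$.
\end{defin}

Thus a meromorphic morphism is everywhere defined on $U$.
Meromorphic morphisms are stable under composition and products, and they preserve constructible sets under images and preimages.
From now on, open, closed and constructible subsets of $U$ refer to the Zariski topology induced from $\ol U$.
A reduced locally closed subspace is compactified by its closure.
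We shall use that \emph{a closed analytic subset of $U$ which is constructible is closed in this sense}: it contains the complement of a nowhere dense analytic subset of its closure.

A variety is regarded as a compactified space by means of any projective compactification.
By GAGA, its constructible subsets are the usual ones.
Moreover, the meromorphic morphisms between varieties are exactly the algebraic morphisms.
Indeed, the graph of such a morphism is a closed subvariety, whose projection to the source is an isomorphism because its analytification is.

\begin{lem} \label{lem:generic}
	Let $f \colon U \to V$ be a meromorphic morphism between irreducible compactified spaces, with dense image.
	There is a dense open subset $V' \subset V$ over which $f$ is flat and surjective, with fibers of pure dimension $e \coloneqq \dim U - \dim V$.
	If $e = 0$, we may arrange that over $V'$ the graph of $f$ coincides with its closure in $\ol U \times \ol V$, so that $f$ is finite over $V'$.
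\end{lem}

\begin{proof}
	Let $\Gamma \simeq U$ be the graph and let $\ol \Gamma$ be its closure.
	As $\Gamma$ is a closed analytic subset of $U \times \ol V$, we have $\Gamma = \ol \Gamma \cap (U \times \ol V)$.
	Thus $\ol \Gamma$ is irreducible, it surjects onto $\ol V$, and $B \coloneqq \ol \Gamma \smallsetminus \Gamma$ is closed of smaller dimension.
	Choose $V' \subset V$ over which both $\ol \Gamma$ and $B$ are flat.
	Over $V'$, the fibers of $\ol \Gamma$ are non-empty of pure dimension $e$, while those of $B$ have dimension less than $e$.
	This gives the first assertion.
	If $e = 0$, then $B$ is empty over $V'$ and Theorem \ref{thm:constructible_recollections}(2) applies.
\end{proof}

\section{Formal models for Hilbert spaces}

Let $X$ be a proper $k$-analytic space.
The functor $\Hilb(X)$ sends a space $T$ to the set of closed subspaces of $T \times X$ that are flat over $T$.
It is the truncation of the derived Hilbert space of \cite{AP}.
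When $X$ is a projective scheme, it is the analytification of the Hilbert scheme, by relative GAGA \cite{Conrad_ample}.

\begin{thm} \label{thm:hilbert}
	Let $\fX$ be a formal model of $X$ and let $N_0$ be an ample line bundle on $\fX_s$.
	For a closed subspace $Z \subset X$, let $\fZ \subset \fX$ denote its flat closure.
	Then
	\[ \Hilb(X) = \coprod_{P \in \bQ[m]} \Hilb^P(X) , \]
	where $\Hilb^P(X)$ is a $k$-analytic space with projective reduction whose points are those $Z$ for which $\chi(\fZ_s, N_0^{\otimes m}) = P(m)$.
	For every line bundle $N$ on $\fX_s$, the function $Z \mapsto \chi(\fZ_s, N)$ is constant on the connected components of $\Hilb(X)$.
\end{thm}

\begin{proof}
	The scheme $\fX_n \coloneqq \fX \otimes \kc / \varpi^n$ is proper and finitely presented over $\kc / \varpi^n$.
	By Artin's theorem \cite[Tag 0D01]{Stacks}, its Hilbert functor $H_n$ is an algebraic space locally of finite presentation.
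	It is a thickening of the scheme $\Hilb(\fX_s) = \coprod_P \Hilb^P(\fX_s)$, and hence it is a scheme \cite[Tag 05ZR]{Stacks}, with a corresponding decomposition $H_n = \coprod_P H_n^P$.
	Since $H^P_{n+1} \otimes \kc / \varpi^n = H^P_n$, these schemes define a formal scheme topologically of finite presentation over $\kc$.
	Let $\fH^P$ be the admissible formal scheme obtained from it by killing the $\varpi$-power torsion.
	Its special fiber is closed in $\Hilb^P(\fX_s)$, and is therefore projective.
	We define $\Hilb^P(X)$ to be its generic fiber.

	Let $T$ be an affinoid space.
	For a formal model $\fT$ of $T$, the morphisms $\fT \to \coprod_P \fH^P$ correspond to the finitely presented closed formal subschemes of $\fT \times \fX$ that are flat over $\fT$.
	By Theorem \ref{thm:formal_recollections}(1), the colimit of these sets over all $\fT$ is the set of morphisms $T \to \coprod_P \Hilb^P(X)$.
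	Taking generic fibers maps this colimit to $\Hilb(X)(T)$, naturally in $T$.
	This map is injective, because a $\fT$-flat subscheme has no $\varpi$-torsion and so is the flat closure of its generic fiber.
	It is surjective by Theorem \ref{thm:formal_recollections}(2).

	Finally, the point $Z$ specializes to the point $\fZ_s$ of $\Hilb(\fX_s)$, and the Euler characteristic of $N$ is locally constant on the latter scheme.
\end{proof}

We write $\Gamma_g \subset X \times X$ for the graph of an automorphism $g$.

\begin{cor} \label{cor:aut_open}
	If $X$ has projective reduction, then $g \mapsto \Gamma_g$ identifies $\Aut(X)$ with a Zariski open subspace of $\Hilb(X \times X)$.
\end{cor}

\begin{proof}
	Set $H \coloneqq \Hilb(X \times X)$, let $W$ be the universal family, and let $q \colon W \to H \times X$ be either projection.
	As $W$ is flat over $H$, the ideal of the diagonal $W \to W \times_{H \times X} W$ commutes with base change on $H$.
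	Removing from $H$ the image of its support, we obtain a Zariski open subspace which represents the condition that $q$ be a monomorphism.
	Over it $q$ is a finite monomorphism, that is, a closed immersion.
	The ideal of this closed immersion again commutes with base change.
	Removing the image of its support, we represent the condition that $q$ be an isomorphism.
	It remains to impose this for both projections.
\end{proof}

We let $\Aut^0(X)$ denote the identity component of $\Aut(X)_{\mathrm{red}}$.
A non-empty reduced space has smooth points, so $\Aut(X)_{\mathrm{red}}$ is smooth by homogeneity.
In particular $\Aut^0(X)$ is an irreducible smooth group, and it is a dense Zariski open subspace of an irreducible component of some $\Hilb^P(X \times X)_{\mathrm{red}}$.
This makes it a compactified space.

\section{Line bundles on special fibers}

In this section $X$ is any proper $k$-analytic space.
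We consider the abelian group
\[ \Pi(X) \coloneqq \colim_{\fX} \Pic(\fX_s) , \]
written additively, where $\fX$ runs over the formal models of $X$.
It is a variant of the group of closed $(1,1)$-forms of \cite{BGS}, and it is contravariant in $X$.
An invertible open ideal $\cI \subset \cO_\fX$ defines a line bundle $\cI \otimes_{\kc} \tk$ on $\fX_s$.
We call \emph{vertical} the elements of the subgroup generated by these classes, for all $\fX$ and $\cI$, and we write $\ol \Pi(X)$ for the quotient of $\Pi(X)$ by this subgroup.

\subsection{Euler characteristics}

The next lemma is a form of Li's specialization theorem for coherent sheaves \cite[\S 3]{Li}.
For Euler characteristics it has a short direct proof.

\begin{lem} \label{lem:euler}
	The integer $\chi(N) \coloneqq \chi(\fX_s, N)$ depends only on the class of $N \in \Pic(\fX_s)$ in $\ol \Pi(X)$.
\end{lem}

\begin{proof}
	Fix $\fX$ and $N$.
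	For a bounded complex $\cF$ on $\fX$ with coherent cohomology, set
	\[ e(\cF) \coloneqq \chi\big( \fX_s, (\cF \dotimes_{\kc} \tk) \otimes N \big) . \]
	This is additive in distinguished triangles.
	We claim that $e(\cF) = 0$ if $\cF$ is a coherent sheaf killed by a power of $\varpi$.

	Since $\tk$ is the filtered colimit of the rings $\kc / b$ for $0 \ne b \in \kcc$, the bundle $N$ extends to a line bundle $N'$ on $\fX \otimes \kc / b$ for some such $b$.
	A power of $b$ kills $\cF$.
	Filtering $\cF$ by the subsheaves $b^i \cF$, we may assume that $b \cF = 0$.
	Then $(\cF \dotimes_{\kc} \tk) \otimes N$ and $(\cF \otimes N') \dotimes_{\kc} \tk$ have the same cohomology sheaves, so that $e(\cF)$ is the Euler characteristic of
	$\rR \Gamma(\fX, \cF \otimes N') \dotimes_{\kc} \tk$.
	By Theorem \ref{thm:formal_recollections}(3), each $\rH^i(\fX, \cF \otimes N')$ is a finitely presented torsion $\kc$-module, hence a finite sum of modules $\kc / a$ with $a \ne 0$.
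	As $(\kc / a) \dotimes_{\kc} \tk$ has Euler characteristic zero, the claim follows.

	Let $\pi \colon \fX' \to \fX$ be a morphism of models.
	The cone of $\cO_\fX \to \rR \pi_* \cO_{\fX'}$ has coherent torsion cohomology.
	The claim and the projection formula give $\chi(\fX'_s, \pi^* N) = e(\rR \pi_* \cO_{\fX'}) = \chi(\fX_s, N)$.
	Thus $\chi$ is defined on $\Pi(X)$.
	Applying the claim to $\cO_\fX / \cI$, we see that it is invariant under translation by vertical classes.
\end{proof}

\begin{defin}
	The \emph{numerical lattice} of $X$ is the quotient
	\[ \Lambda(X) \coloneqq \Pi(X) \big/ \{ M : \chi(N + M) = \chi(N) \text{ for all } N \in \Pi(X) \} . \]
	A class in $\Lambda(X)$ is \emph{ample} if it comes from an ample line bundle on the special fiber of a formal model.
\end{defin}

By construction, $\Lambda(X)$ is a quotient of $\ol \Pi(X)$, the function $\chi$ descends to it, and $\Aut(X)$ acts on it.

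\subsection{Finiteness of the numerical lattice}

\begin{prop} \label{prop:kummer}
	For every integer $m$ invertible in $\tk$ there is an injective homomorphism
	\[ \ol \Pi(X) / m \longrightarrow \rH^2\et(X, \mu_m) , \]
	natural in $X$ and compatible with change of $m$.
\end{prop}

\begin{proof}
	We work on the adic space of $X$.
	Set $\cO^{++} \coloneqq \kcc \cO^+$ and consider the exact sequence of sheaves
	\[ 1 \longrightarrow \cK^+ \longrightarrow \cK \longrightarrow \cD \longrightarrow 1 , \]
	where $\cK^+ \coloneqq \cO^{+,\times} / (1 + \cO^{++})$, $\cK \coloneqq \cO^\times / (1 + \cO^{++})$ and $\cD \coloneqq \cO^\times / \cO^{+,\times}$.
	By Theorem \ref{thm:formal_recollections}(4), the sheaf $\cK^+ = (\cO^+ / \cO^{++})^\times$ is the colimit of the pullbacks of the sheaves $\cO_{\fX_s}^\times$.
	Cohomology commutes with cofiltered limits of spectral spaces, so $\rH^1(X, \cK^+) = \Pi(X)$.

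	Let $U \subset X$ be a quasi-compact open subset of the adic space.
	After multiplication by a power of $\varpi$, a section of $\cD$ over $U$ is an invertible open ideal of $\cO^+|_U$.
	It comes from a finitely generated open ideal on an open part of some model $\fX$.
	This ideal extends to a finitely generated open ideal on $\fX$, which becomes invertible on its blow-up.
	We draw two conclusions.
	First, taking $U = X$, the image of $\cD(X) \to \Pi(X)$ is the subgroup of vertical classes.
	Second, $\cD(X) \to \cD(U)$ is always surjective.
	Trivializations of a $\cD$-torsor over two quasi-compact open subsets can therefore be adjusted so as to glue, and by induction on the size of a finite cover $\rH^1(X, \cD) = 0$.
	Hence $\rH^1(X, \cK) = \ol \Pi(X)$.

	Let $\varepsilon$ be the projection from the \'etale site of $X$ to its topological space.
	The Kummer sequence and Hilbert's Theorem 90 identify $\tau_{\le 1} \rR \varepsilon_* \mu_m$ with the complex $\cO^\times \to \cO^\times$, placed in degrees $0$ and $1$, whose differential is the $m$-th power map.
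	The binomial series shows that $1 + \cO^{++}$ is uniquely $m$-divisible, so this complex is quasi-isomorphic to $\cK \to \cK$.
	We obtain injections
	\[ \rH^1(X, \cK) / m \longrightarrow \rH^2(X, \tau_{\le 1} \rR \varepsilon_* \mu_m) \longrightarrow \rH^2\et(X, \mu_m) , \]
	the second because $\tau_{\ge 2} \rR \varepsilon_* \mu_m$ has no hypercohomology in degree $1$.
\end{proof}

\begin{thm} \label{thm:lattice}
	Let $\ell$ be a prime invertible in $\tk$.
	\begin{enumerate}
		\item The group $\Lambda(X)$ is free of finite rank, at most $\dim_{\mathbb F_\ell} \rH^2\et(X, \mu_\ell)$.
		\item An automorphism of $X$ acting trivially on $\rH^2\et(X, \bQ_\ell)$ acts trivially on $\Lambda(X)$.
	\end{enumerate}
\end{thm}

\begin{proof}
	We adapt the classical argument bounding the Picard number.
	Let $d \coloneqq \dim X$.
	By Snapper's theorem, $\chi(n_1 N_1 + \dots + n_r N_r)$ is an integer-valued polynomial of degree at most $d$ in $n_1, \dots, n_r$, for any $N_1, \dots, N_r \in \ol \Pi(X)$.
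	Hence
	\[ \chi(N) = \sum_{j=0}^d B_j(N, \dots, N) , \]
	where $B_j$ is a symmetric $j$-linear form with values in $(d!)^{-2} \bZ$.
	A class $M$ vanishes in $\Lambda(X)$ if and only if it is killed by all the homomorphisms
	\[ (d!)^2 B_j(-, N_2, \dots, N_j) \colon \ol \Pi(X) \longrightarrow \bZ , \qquad j \ge 1 . \]
	Sufficiency is clear. For necessity, take the term linear in $a$ of the constant polynomial $\chi(N + aM)$, separate its homogeneous parts in $N$, and polarize.

	The group $\rH^2\et(X, \mu_\ell)$ is finite by \cite[Theorem 1.1.1]{Berkovich}; let $b$ be its dimension.
	Any $r$ of the above homomorphisms define a map $\ol \Pi(X) \to \bZ^r$, whose image is free, of rank at most $b$ by Proposition \ref{prop:kummer}.
	Choose them so that this rank is maximal.
	Every further homomorphism then vanishes on the kernel, and so the image is $\Lambda(X)$.
	This proves (1).

	Let $g$ be as in (2) and let $N \in \ol \Pi(X)$.
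	The class of $g^* N - N$ in $\lim_n \rH^2\et(X, \mu_{\ell^n})$ is torsion.
	By Proposition \ref{prop:kummer}, a non-zero multiple of $g^* N - N$ is divisible by every power of $\ell$.
	By (1), $g^* N - N$ vanishes in $\Lambda(X)$.
\end{proof}

\section{Chevalley's theorem for meromorphic groups}

\subsection{Meromorphic groups}

\begin{defin} \label{def:meromorphic_group}
	A \emph{meromorphic group} is a smooth $k$-analytic group $G$ with a structure of compactified space $G \subset \ol G$, such that $(g, h, x) \mapsto g x h^{-1}$ extends to a meromorphic morphism $G \times G \times \ol G \to \ol G$.
	An action of $G$ on a reduced space $Y$ with projective reduction is \emph{meromorphic} if the morphism $G \times Y \to Y$ is meromorphic.
\end{defin}

Products of meromorphic groups are meromorphic groups.
So is an algebraic subgroup of $\GL_n$, compactified in the projective completion of the space of matrices.
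We say that $G$ is \emph{linear} if it is meromorphically isomorphic to such a group.
Constructible subgroups of a linear group are algebraic subgroups.

\begin{lem} \label{lem:groups}
	Let $G$ be a meromorphic group.
	\begin{enumerate}
		\item A constructible subgroup $H \subset G$ is closed. With its reduced structure it is a meromorphic group, and so is its identity component $H^0$, which has finite index.
		\item Assume that $G$ is connected, and let $\varphi \colon G \to G'$ be a meromorphic homomorphism. Then $\varphi(G)$ is a meromorphic group and $G \to \varphi(G)$ is flat. This morphism is finite if the kernel has finitely many points, and is an isomorphism if the kernel is the trivial analytic group.
		\item Assume that $G$ is connected and acts meromorphically on $Y$. Every orbit $Gy$ is open in its closure and has dimension $\dim G - \dim G_y$. If $Y$ is non-empty, there is a closed orbit.
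	\end{enumerate}
\end{lem}

\begin{proof}
	(1) The set $H$ contains a dense open subset of its closure $\ol H$, and the left and right translations by $H$ preserve $\ol H$.
	Hence $H$ is open in $\ol H$, with complement of smaller dimension.
	If $x \in \ol H \cap G$, then $xH \subset \ol H$ has the dimension of $\ol H$, so it meets $H$, and $x \in H$.
	Thus $H$ is closed in $G$, and it is smooth by homogeneity.
	As $H \times H \times \ol H$ is reduced, the action on $\ol G$ restricts to $\ol H$.
	The connected components of $H$ are the traces of the irreducible components of $\ol H$.

	(2) The image is a constructible subgroup.
	By Lemma \ref{lem:generic}, flatness and finiteness hold over a dense open subset of it, and hence everywhere by translation.
	If the kernel is trivial, we obtain a finite flat morphism of degree one.

	(3) Lemma \ref{lem:generic}, applied to the orbit map, and translation give the first assertion.
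	The boundary of an orbit is stable and of smaller dimension, so an orbit of minimal dimension is closed.
\end{proof}

\begin{prop} \label{prop:aut_meromorphic}
	Let $Y$ be a space with projective reduction.
	\begin{enumerate}
		\item The group $\Aut^0(Y)$ is meromorphic, and it acts meromorphically on $Y_{\mathrm{red}}$.
		\item Assume that $Y$ is reduced and that a connected meromorphic group $G$ acts meromorphically on it. Then the homomorphism $G \to \Aut^0(Y)$ is meromorphic, and $G$ acts meromorphically on each connected component of $\Hilb(Y)_{\mathrm{red}}$.
	\end{enumerate}
\end{prop}

\begin{proof}
	For an automorphism $g$ and closed subspaces $Z, Z' \subset Y$, we have
	\begin{equation} \label{eq:transport}
		g(Z) = Z' \quad \Longleftrightarrow \quad \Gamma_g \cap (Z \times Y) = \Gamma_g \cap (Y \times Z') .
	\end{equation}
	When $\Gamma_g$, $Z$ and $Z'$ are fibers of closed subspaces over proper parameter spaces, the right hand side is a constructible condition by Lemma \ref{lem:containment}.
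	By Theorem \ref{thm:hilbert}, this applies to the universal families over components of Hilbert spaces.

	(1) A pair $(g, h)$ of elements of $\Aut^0(Y)$ acts on $\Hilb(Y \times Y)$ by $Z \mapsto (h \times g)(Z)$.
	This action sends $\Gamma_x$ to $\Gamma_{g x h^{-1}}$, so it preserves the closure of $\Aut^0(Y)$.
	It is meromorphic there, by \eqref{eq:transport} applied to $Y \times Y$ and to $\Gamma_{h \times g} = \Gamma_h \times \Gamma_g$.
	The graph of the action on $Y_{\mathrm{red}}$ is the set of points of the universal family lying over $\Aut^0(Y)$, so it is constructible.

	(2) The graph of the homomorphism consists of the pairs $(g, h)$ such that $g \cdot y = h(y)$ for all $y \in Y$, and hence it is constructible.
	Being connected, $G$ preserves each connected component of $\Hilb(Y)$, and we conclude by \eqref{eq:transport}.
\end{proof}

\subsection{Linear subgroups}

\begin{prop} \label{prop:fixed_point}
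	Let a connected meromorphic group $H$ act meromorphically on a reduced irreducible space $Y$ with projective reduction.
	Assume that the kernel of $H \to \Aut(Y)$ is the trivial analytic group, and that $H$ fixes a point $y \in Y$.
	Then $H$ is linear.
\end{prop}

\begin{proof}
	Let $y_n \coloneqq \Sp(\cO_{Y,y} / \mathfrak m_y^n)$.
	Since $H$ is reduced, it preserves the subspace $y$, and hence every $y_n$.
	We obtain homomorphisms $j_n \colon H \to \Aut^0(y_n)$ to linear algebraic groups.
	The graph of $j_n$ is defined by the condition $\Gamma_\gamma \subset \Gamma_h$ on pairs $(h, \gamma)$, so $j_n$ is meromorphic by Lemma \ref{lem:containment} and Proposition \ref{prop:aut_meromorphic}.

	Let $K_n$ be the kernel of $j_n$.
	As $Y$ is reduced and irreducible, an automorphism which is the identity on the completion of $\cO_{Y,y}$ is the identity, and a derivation of $\cO_Y$ which vanishes on this completion is zero.
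	Therefore the groups of points of the $K_n$ have trivial intersection, and so do their Lie algebras.
	The former are closed subsets of a noetherian space and the latter are subspaces of a finite-dimensional vector space, so both sequences stabilize.
	Thus $K_n$ is the trivial analytic group for large $n$, and Lemma \ref{lem:groups}(2) identifies $H$ with an algebraic subgroup of $\Aut^0(y_n)$.
\end{proof}

To assemble linear subgroups we need the following algebraization statement.

\begin{prop} \label{prop:algebraization}
	Let $H$ be a connected meromorphic group, and let $\mu \colon V \to H$ be a surjective meromorphic morphism from an irreducible affine variety.
	Then $H$ is meromorphically isomorphic to an algebraic group.
\end{prop}

\begin{proof}
	Set $e \coloneqq \dim V - \dim H$.
	By Lemma \ref{lem:generic}, some point $v \in V$ lies in a fiber of pure dimension $e$.
	This fiber is an algebraic subset, so there are $e$ regular functions on $V$ which vanish at $v$ and have finitely many common zeros on it.
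	Let $S$ be an irreducible component through $v$ of their zero locus, with its reduced structure.
	Then $\dim S \ge \dim H$, and $v$ is isolated in its fiber in $S$.
	It follows that $\mu(S)$ is dense and that $\dim S = \dim H$.

	By Lemma \ref{lem:generic}, there is a dense open $U \subset H$ over which $S \to H$ is finite and flat, of degree $n \ge 1$, say.
	Its graph is a flat family of subspaces of the projective variety $\ol S$, classified by a morphism
	\[ \iota \colon U \longrightarrow \Hilb^n(\ol S) . \]
	This family is the restriction of a closed subspace of $\ol H \times \ol S$, so the graph of $\iota$ is constructible by Lemma \ref{lem:containment}.
	Moreover $\iota$ is a monomorphism.
	Indeed, let $u \colon T \to U$ be a morphism and let $S_u \subset T \times S$ be the family classified by $\iota \circ u$.
	The pullback of $u$ along the finite faithfully flat morphism $S_u \to T$ is the restriction of $\mu$ to $S_u$, so $S_u$ determines $u$.

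	The closure of $\iota(U)$ is an irreducible projective variety.
	By Lemma \ref{lem:generic}, $\iota$ is a finite, flat and surjective monomorphism, hence an isomorphism, over a dense affine open subset of this variety.
	After shrinking $U$, we may therefore assume that $U$ is meromorphically isomorphic to an affine variety.
	Finitely many translates of $U$ cover $H$.
	The transition maps between them are meromorphic morphisms between varieties, so they are algebraic.
	For the same reason, multiplication and inversion are algebraic in these charts.
	The charts thus glue to the required algebraic group.
\end{proof}

\begin{cor} \label{cor:largest_linear}
	A meromorphic group $G$ has a largest connected linear constructible subgroup $L$.
	It is stable under all meromorphic automorphisms of $G$, and in particular it is normal.
\end{cor}

\begin{proof}
	Let $L$ be the abstract group generated by all connected linear constructible subgroups.
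	A finite product of such subgroups is an irreducible constructible subset of $G$.
	Choose such a product $E$ of maximal dimension, and let $\ol E$ be its closure.
	If $H$ is connected, linear and constructible, then $E \subset HE$, and maximality gives $HE \subset \ol E$.
	Hence left translation by $L$ preserves $\ol E$.
	For $x \in L$, the sets $xE$ and $E$ are constructible and dense in $\ol E$, so they meet.
	Thus $L = E E^{-1}$.

	It follows that $L$ is a connected constructible subgroup, and that it is the image of a multiplication map $H_1 \times \dots \times H_r \to G$ with each $H_i$ connected and linear.
	By Proposition \ref{prop:algebraization} it is an algebraic group, and the inclusions $H_i \to L$ are algebraic.
	By the Barsotti--Chevalley theorem \cite{BSU}, $L$ has a linear normal subgroup whose quotient is an abelian variety.
	This subgroup contains every $H_i$, so it equals $L$.
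\end{proof}

\subsection{The abeloid quotient}

\begin{lem} \label{lem:quotient}
	Let $G$ be a connected meromorphic group and let $L \subset G$ be a constructible normal subgroup.
	There is an exact sequence $1 \to L \to G \to A \to 1$ of meromorphic groups and meromorphic homomorphisms.
\end{lem}

\begin{proof}
	The reduced closure $\ol L \subset \ol G$ is a point of $\Hilb(\ol G)$.
	Let $Y$ be the reduced closure of its orbit under left translation by $G$.
	By Theorem \ref{thm:hilbert} and Proposition \ref{prop:aut_meromorphic}, the space $Y$ has projective reduction and we have a meromorphic homomorphism $\varphi \colon G \to \Aut^0(Y)$.
	Let $A$ be its image.

	Since $L$ is normal, it fixes every point $g \ol L$ of the orbit.
	As $L \times Y$ is reduced, $L$ acts trivially on $Y$.
	Conversely, let $g \colon T \to G$ be a morphism to the kernel of $\varphi$.
	Translation by $g$ preserves $T \times \ol L$.
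	Applying it to the unit section, we find that $g$ factors through $\ol L \cap G = L$.
	Thus the kernel is exactly $L$.
	The morphism $G \to A$ is flat by Lemma \ref{lem:groups} and has smooth fibers, so it is smooth.
\end{proof}

\begin{thm} \label{thm:chevalley}
	Let $G$ be a connected meromorphic group, and let $L$ be its largest connected linear constructible subgroup.
	\begin{enumerate}
		\item There is an exact sequence $1 \to L \to G \to A \to 1$ in which $A$ is an abeloid variety.
		\item There is a meromorphic homomorphism from $G$ to a linear group whose kernel, on points, is the center $C$ of $G$. Moreover, $G = LC$.
	\end{enumerate}
\end{thm}

\begin{proof}
	(1) Let $G \to A$ be given by Lemma \ref{lem:quotient}.
	We have to show that $A = \ol A$.
	Let $O = Gz$ be a closed orbit for the action of $G$ on $\ol G$ by left translation.
	Proposition \ref{prop:fixed_point} shows that $G_z^0$ is linear, and hence $G_z^0 \subset L$.

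	Consider the orbit $W$ of $(z, 1)$ under the diagonal action of $G$ on $O \times \ol A$.
	The stabilizer $G_z \cap L$ has finite index in $G_z$, so $\dim W = \dim O$.
	The boundary $\ol W \smallsetminus W$ is $G$-stable and has smaller dimension.
	Its projection to $O$ is a $G$-stable subset of dimension less than $\dim O$, and so it is empty.
	Therefore $W$ is closed.
	Its projection to $\ol A$, which is $A$, is then closed as well.

	(2) The action of $G$ on $\ol G$ by conjugation gives a meromorphic homomorphism $\psi \colon G \to \Aut^0(\ol G)$ whose kernel, on points, is $C$.
	Its image $Q$ fixes the point $1 \in \ol G$, so it is linear by Proposition \ref{prop:fixed_point}.
	The quotient $Q' \coloneqq Q / \psi(L)$ is a linear algebraic group.
	Let $G'$ be the image of $G$ in $A \times Q'$.
	The projection $G' \to A$ is bijective, hence finite by Lemma \ref{lem:groups}(2).
	Thus $G'$ is proper, connected and reduced, and its surjection onto the affine variety $Q'$ is constant.
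	We conclude that $Q = \psi(L)$, which means that $G = LC$.
\end{proof}

\section{Structure of \texorpdfstring{$\Aut(X)$}{Aut(X)}}

Throughout this section, $X$ is a $k$-analytic space with projective reduction and $G \coloneqq \Aut^0(X)$.

\begin{thm} \label{thm:main_connected}
	There is an exact sequence $1 \to L \to G \to A \to 1$, where $A$ is an abeloid variety and $L$ is a connected linear algebraic group.
	Conjugation by any automorphism of $X$ induces an algebraic automorphism of $L$.
	The orbits of $G$ and of $L$ are Zariski locally closed in $X$.
	If $X$ is reduced and irreducible, then $L$ is generated by the subgroups $G_x^0$ for $x \in X$.
\end{thm}

\begin{proof}
	Proposition \ref{prop:aut_meromorphic} and Theorem \ref{thm:chevalley} provide the exact sequence, and Lemma \ref{lem:groups}(3) gives the assertion on orbits.
	For an automorphism $\gamma$ of $X$, conjugation by $\gamma$ is the restriction of the automorphism of $\Hilb(X \times X)$ induced by $\gamma \times \gamma$.
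	It is therefore meromorphic on $G$.
	It preserves $L$ by Corollary \ref{cor:largest_linear}, and is algebraic on it.

	Assume that $X$ is reduced and irreducible.
	Proposition \ref{prop:fixed_point} gives $G_x^0 \subset L$ for all $x$.
	Conversely, let $Lx$ be a closed orbit of $L$.
	The reduced stabilizer $L_x$ is an algebraic subgroup, and the orbit map descends to an equivariant meromorphic bijection from the variety $L / L_x$ to $Lx$.
	By Lemma \ref{lem:generic} and translation, this morphism is finite.
	Hence $L / L_x$ is proper, and $L_x$ contains a Borel subgroup $B$ of $L$.
	For $g \in L$ we have $g B g^{-1} \subset G_{gx}^0$, and these conjugates generate $L$.
\end{proof}

\begin{thm} \label{thm:main_components}
	The group $G$ acts trivially on $\Lambda(X)$, and it has finite index in the stabilizer in $\Aut(X)$ of any ample class $c \in \Lambda(X)$.
	In particular, $\Aut(X) / G \to \GL(\Lambda(X))$ has finite kernel.
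	For $\ell$ invertible in $\tk$, the kernel of the action of $\Aut(X)$ on $\rH^2\et(X, \bQ_\ell)$ is contained in finitely many cosets of $G$.
\end{thm}

\begin{proof}
	Let $N, M \in \Pi(X)$, and represent them on a model $\fX$ with projective special fiber.
	For an automorphism $g$, let $\fY_g$ be the flat closure of $\Gamma_g$ in $\fX \times \fX$.
	The first projection makes $\fY_g$ a formal model of $X$, and the second projection is then a formal model of $g$.
	By Lemma \ref{lem:euler},
	\begin{equation} \label{eq:graph}
		\chi\big( \fY_{g,s}, N \boxtimes M \big) = \chi(N + g^* M) .
	\end{equation}
	By Theorem \ref{thm:hilbert}, the left hand side is constant for $g \in G$.
	Thus $\chi(N + g^* M) = \chi(N + M)$ for all $N$, which means that $g^* M = M$ in $\Lambda(X)$.

	Now represent $c$ by an ample line bundle $N_0$ on some $\fX_s$, and polarize $\fX_s \times \fX_s$ by $N_0 \boxtimes N_0$.
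	If $g^* c = c$, then \eqref{eq:graph} shows that the Hilbert polynomial of $\fY_{g,s}$ is $P(m) \coloneqq \chi(2mc)$, which does not depend on $g$.
	The stabilizer of $c$ is therefore contained in $\Aut(X) \cap \Hilb^P(X \times X)$.
	This is a Zariski open subspace of a proper space, so it has finitely many connected components, and each of them is a coset of $G$.
	The last assertion follows from Theorem \ref{thm:lattice}(2).
\end{proof}

We turn to the applications.
A reduced irreducible proper space is called \emph{uniruled} if every point of a dense Zariski open subset lies on the image of a non-constant morphism from $\mathbb P^1$.

\begin{cor} \label{cor:uniruled}
	Assume that $X$ is reduced, irreducible and not uniruled.
	Then $G$ is an abeloid variety.
	If $k$ has characteristic zero, then a non-zero vector field on $X$ vanishes at no point.
\end{cor}

\begin{proof}
	If $L$ is non-trivial, it contains a subgroup $H$ isomorphic to $\mathbb G_a$ or to $\mathbb G_m$.
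	The points which are not fixed by $H$ form a dense Zariski open subset.
	For such a point $x$, the orbit map $H \to X$ is meromorphic and non-constant.
	The closure of its graph in $\mathbb P^1 \times X$ is a reduced irreducible curve, finite of degree one over $\mathbb P^1$, and so isomorphic to $\mathbb P^1$.
	Hence $X$ is uniruled.
	This proves the first assertion.

	In characteristic zero, analytic groups are smooth by Cartier's theorem.
	The Lie algebra of the stabilizer of $x$ consists of the vector fields vanishing at $x$, and $G_x^0 \subset L$ is trivial.
\end{proof}

\begin{rem} \label{rem:hopf}
	Let $0 < |q| < 1$ and consider the Hopf surface $(\mathbb A^2 \smallsetminus \{0\}) / q^{\bZ}$.
	It is smooth and proper, and $\mathbb G_a$ acts on it faithfully, with fixed points, by $(x, y) \mapsto (x, y + tx)$.
	Nevertheless it contains no rational curve.
	Indeed, the Berkovich projective line is simply connected, so a morphism from it lifts to $\mathbb A^2 \smallsetminus \{0\}$ and is constant.
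	Thus Corollary \ref{cor:uniruled} is false for general proper spaces.
	That Hopf surfaces do not have projective reduction was proved by Li \cite{Li}.
\end{rem}

\begin{cor} \label{cor:tits}
	Let $\Delta$ be a group of automorphisms of $X$, assumed to be finitely generated if $k$ has positive characteristic.
	Then $\Delta$ is virtually solvable or contains a free group of rank two.
\end{cor}

\begin{proof}
	Let $R$ be the radical of $L$.
	The automorphism group of the semisimple group $L / R$ is a linear algebraic group, and we have homomorphisms from $\Delta$ to $\GL(\Lambda(X))$ and to $\Aut(L/R)$.
	Suppose that $\Delta$ contains no free group of rank two.
	Then neither do its two images, so they are virtually solvable by Tits' theorem \cite{Tits}.
	Replacing $\Delta$ by a subgroup of finite index, we may assume that both are solvable.

	Let $K$ be the intersection of the two kernels.
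	The subgroup $K_0 \coloneqq K \cap G$ is normal in $\Delta$, and it has finite index in $K$ by Theorem \ref{thm:main_components}.
	It is solvable: its commutator subgroup lies in $K \cap L$ because $G = LC$, and $K \cap L$ maps to the center of $L / R$.
	Finally, the centralizer of the finite normal subgroup $K / K_0$ has finite index in $\Delta / K_0$.
	This centralizer is a central extension of a subgroup of the solvable group $\Delta / K$, so its preimage in $\Delta$ is solvable.
\end{proof}

\begin{cor} \label{cor:jordan}
	Assume that $k$ has characteristic zero.
	There is an integer $J$ such that every finite group $F$ of automorphisms of $X$ has a normal abelian subgroup of index at most $J$.
\end{cor}

\begin{proof}
	The argument is similar to the one for algebraic groups in \cite{MZ}.
	It is enough to find an abelian subgroup of bounded index, since one can then intersect its conjugates.
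	By Theorem \ref{thm:main_components} and Minkowski's bound for the finite subgroups of $\GL(\Lambda(X))$, we may assume that $F \subset G$.
	Let $\psi \colon G \to \GL_n$ be a homomorphism with kernel $C$, as in Theorem \ref{thm:chevalley}(2).
	By Jordan's theorem, we may further assume that $\psi(F)$ is abelian.
	It is then diagonalizable, so $F$ is generated by $F \cap C$ and by $n$ elements $f_1, \dots, f_n$.

	Since $G = LC$, every commutator of elements of $F$ lies in $C \cap [L, L]$, and so is a torsion element of the center of $[L, L]$.
	The radical of $[L, L]$ is unipotent, and hence torsion-free.
	The center of $[L, L]$ therefore has a finite number $t$ of torsion elements.
	Consequently the centralizer of each $f_i$ has index at most $t$ in $F$, and the center of $F$ has index at most $t^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~Ant\'onio and M.~Porta, \emph{Derived non-archimedean analytic Hilbert space}, arXiv:1906.07044 (2019).

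\bibitem{Berkovich} V.~Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. \textbf{210} (2015).

\bibitem{BGS} S.~Bloch, H.~Gillet and C.~Soul\'e, \emph{Non-archimedean Arakelov theory}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{BL1} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid spaces}, Math. Ann. \textbf{295} (1993).

\bibitem{BL2} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening techniques}, Math. Ann. \textbf{296} (1993).

\bibitem{BSU} M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem{CWZ} F.~Campana, F.~Wang and D.-Q.~Zhang, \emph{Automorphism groups of positive entropy on projective threefolds}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{Conrad_irr} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999).

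\bibitem{Conrad_ample} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem{CG} B.~Conrad and O.~Gabber, \emph{Spreading out of rigid-analytic varieties}, manuscript, as cited in \cite{AP}.

\bibitem{Dinh} T.-C.~Dinh, \emph{Tits alternative for automorphism groups of compact K\"ahler manifolds}, arXiv:1210.3681 (2012).

\bibitem{Ducros} A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400} (2018).

\bibitem{Fujiki} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978).

\bibitem{FK} K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, EMS Monographs in Mathematics, 2018.

\bibitem{HL} D.~Hansen and S.~Li, \emph{Line bundles on rigid varieties and Hodge symmetry}, Math. Z. \textbf{296} (2020).

\bibitem{Kiehl} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967).

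\bibitem{Kim} J.~H.~Kim, \emph{Jordan property and automorphism groups of normal compact K\"ahler varieties}, Commun. Contemp. Math. \textbf{20} (2018).

\bibitem{Li} S.~Li, \emph{On rigid varieties with projective reduction}, J. Algebraic Geom. \textbf{29} (2020); arXiv:1704.03109.

\bibitem{Lieberman} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, in Fonctions de plusieurs variables complexes III, Lecture Notes in Math. \textbf{670}, Springer, 1978.

\bibitem{Lut} W.~L\"utkebohmert, \emph{The structure of proper rigid groups}, J. Reine Angew. Math. \textbf{468} (1995).

\bibitem{MZ} S.~Meng and D.-Q.~Zhang, \emph{Jordan property for non-linear algebraic groups and projective varieties}, Amer. J. Math. \textbf{140} (2018).

\bibitem{Petrov} A.~Petrov, \emph{Rigid-analytic varieties with projective reduction violating Hodge symmetry}, Compos. Math. \textbf{157} (2021).

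\bibitem{PS} A.~Pillay and T.~Scanlon, \emph{Meromorphic groups}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Temkin} M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. \textbf{318} (2000).

\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972).

\bibitem{Ullrich} P.~Ullrich, \emph{The direct image theorem in formal and rigid geometry}, Math. Ann. \textbf{301} (1995).

\end{thebibliography}

\end{document}
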